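\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bL{\mathbb{L}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}

\begin{document}

\title[A short proof for the weighted Neumann problem]
{A short proof of weighted Sobolev estimates for the Neumann problem with BMO$_x$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K20, 35J25, 35R05}
\keywords{Neumann problem, weighted Sobolev spaces, convexity of integral means}

\begin{abstract}
We give a short proof of the theorem of Dong, Kim, and Zhang on the Neumann problem for non-divergence form parabolic equations with BMO$_x$ coefficients in weighted Sobolev spaces on a half space. The only result on parabolic equations that we quote is Krylov's unweighted estimate in the whole space. The boundary and the weight are handled by an elementary convexity inequality and by dilations in the normal variable.
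\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the $L_p$ theory of the problem
\begin{equation}\label{eq:main}
\begin{aligned}
-u_t+a_{ij}D_{ij}u+b_iD_iu+cu-\lambda u&=f &&\text{in } (-\infty,T)\times\bR^d_+,\\
D_1u&=0 &&\text{on } \{x_1=0\},
\end{aligned}
\end{equation}
where $\bR^d_+=\{x=(x_1,x'):x_1>0\}$. The underlying measure is $x_1^{\theta-d}\,dx\,dt$ with $d-1<\theta<d-1+p$. The $a_{ij}$ are BMO$_x$ coefficients: their mean oscillations in $x$ are small on small cylinders, and no regularity in $t$ is required.

These weights were used by Krylov \cite{Kry99} for the Dirichlet problem. Kozlov and Nazarov \cite{KN} treated the oblique derivative problem with coefficients measurable in $t$ and continuous in $x$ by estimating Green's functions. The unique solvability of \eqref{eq:main} with BMO$_x$ coefficients is due to Dong, Kim, and Zhang \cite{DKZ}. They derive two boundary mean oscillation estimates, one for $DD_1u$ and one for $D^2_{x'}u$, from the weighted theory of divergence form equations in \cite{DK15}, boundary H\"older estimates, and Krylov's interior estimates. They then use the weighted Fefferman--Stein and Hardy--Littlewood theorems, a partition of unity, and Agmon's method.

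Later, Dong and Kim \cite[Theorem 6.4]{DK18} obtained a more general estimate, with $A_p$ weights and mixed norms. As in \cite{KK}, the passage to the half space is by reflection. This step is short, but it makes $a_{1j}$, $j\ge2$, jump across $\{x_1=0\}$. It therefore needs the $L_p$ theory for coefficients that are only measurable in $x_1$, and a generalized weighted Fefferman--Stein theorem on top of it. For singular or degenerate equations we refer to \cite{DP}. Stochastic equations were recently studied by Kim and Ryu \cite{KR}, who also estimate the normal derivative by means of the weighted Dirichlet theory.

Here we deduce the theorem of \cite{DKZ}, at full strength, from Krylov's estimate for BMO$_x$ coefficients in the whole space with the Lebesgue measure (Theorem \ref{thm:whole} below). That estimate involves neither a boundary nor a weight. It is essentially the case of the theorem in which $\theta=d$ and $u$ is supported far from the boundary, so every proof must contain it in some form. Beyond it we need only integration by parts and the standard inequalities for Lebesgue and Sobolev norms. Outside that one quoted estimate, no sharp or maximal function occurs. We use no boundary regularity theory and solve no auxiliary boundary value problem.

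To describe the proof, let $b_i=c=0$ and $U=|u_t|+|D^2u|+\sqrt\lambda|Du|+\lambda|u|$. We show that, in the weighted norm,
\begin{equation}\label{eq:scheme}
\|x_1^{-1}D_1u\|\le \varepsilon\|U\|+C_\varepsilon\|f\|,\qquad
\|U\|\le C\|f\|+C\|x_1^{-1}D_1u\|.
\end{equation}
In both inequalities the smallness comes from the same source. Replacing $x_1$ by $\kappa x_1$ multiplies the norm by $\kappa^{-\alpha}$, where $\alpha=(\theta-d+1)/p>0$. It is thus enough to bound a quantity at height $x_1$ by $U$ at heights of order $\kappa x_1$, with a constant independent of $\kappa$. No decay of oscillations is needed. For the first inequality, such a bound follows from the convexity in $x_1$ of the $L_q$ norm of a solution over the hyperplanes $x_1=\text{const}$, applied to a difference quotient of $u$. For the second, we apply the whole space estimate to $u(t,x)-u(t,\kappa r,x')$, cut off to the slab $r<x_1<4r$.

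Several of the ideas are borrowed. Treating $D_1u$ first, as a function with zero Dirichlet data, follows \cite{DKZ}. Proving a lowest order weighted bound and recovering the higher derivatives from whole space estimates on slabs is Krylov's scheme in \cite{Kry99}. The way the mixed terms are handled in Lemma \ref{lem:convex} is modeled on \cite[Lemma 6.1]{Kry99}. The convexity of integral means goes back to Hardy \cite{Har} and Riesz \cite{Rie}. Our contribution is the dilation argument that leads to \eqref{eq:scheme} directly for BMO$_x$ coefficients.

Section \ref{sec:main} contains the notation and the statement of the theorem. In Section \ref{sec:simple} we prove a local bound for $D_1u$ when the coefficients depend only on $t$. In Section \ref{sec:proof} we establish \eqref{eq:scheme} and complete the proof.

\section{Preliminaries and main results}\label{sec:main}

Repeated indices are summed, and $|\cdot|$ is the Euclidean norm of a vector or matrix. With $B'_r(x')$ the open ball in $\bR^{d-1}$, we write
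\begin{align*}
B_r(x)&=(x_1-r,x_1+r)\times B_r'(x'),\\
Q_r(t,x)&=(t-r^2,t)\times B_r(x),\qquad Q'_r(t,x')=(t-r^2,t)\times B'_r(x').
\end{align*}
The center is omitted when it is the origin, and a superscript $+$ denotes the intersection with $\{x_1>0\}$. If $d=1$, the variable $x'$ is absent.

Fix $T\in(-\infty,\infty]$, $p\in(1,\infty)$, and $\theta\in(d-1,d-1+p)$, so that
$$
\alpha:=(\theta-d+1)/p\in(0,1).
$$
Let $\mu_d(dx)=x_1^{\theta-d}\,dx$, and let $\bL_{p,\theta}$ be the $L_p$ space on $(-\infty,T)\times\bR^d_+$ for the measure $\mu_d(dx)\,dt$, with norm $\|\cdot\|_{p,\theta}$. The space $W^{1,2}_{p,\theta}$ consists of those $u$ for which $u,Du,D^2u,u_t\in\bL_{p,\theta}$. Multiplication by $x_1^{-1}$ is denoted by $M^{-1}$.

We work with norms over hyperplanes. Put $\Sigma=(-\infty,T)\times\bR^{d-1}$. For a function $g(t,x)$ and a function $F$ on $(0,\infty)$, set
$$
[g](s)=\|g(\cdot,s,\cdot)\|_{L_p(\Sigma)},\qquad
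\|F\|_{p,\theta}^p=\int_0^\infty|F(s)|^ps^{\theta-d}\,ds.
$$
Then $\|[g]\|_{p,\theta}=\|g\|_{p,\theta}$ and
\begin{equation}\label{eq:dil}
\|F(\tau\,\cdot)\|_{p,\theta}=\tau^{-\alpha}\|F\|_{p,\theta},\qquad\tau>0.
\end{equation}
From \eqref{eq:dil} and Minkowski's inequality in $L_{p/k}$ we get a form of Hardy's inequality: for $1\le k\le p$ and any interval $I\subset(0,\infty)$,
\begin{equation}\label{eq:hardy}
\Big\|\Big(\int_I|F(\tau\,\cdot)|^k\,d\tau\Big)^{1/k}\Big\|_{p,\theta}
\le\Big(\int_I\tau^{-k\alpha}\,d\tau\Big)^{1/k}\|F\|_{p,\theta}.
\end{equation}
For $k=p$ this is an equality, by Fubini's theorem.

For any bounded interval $I\subset\bR$ we also have
\begin{equation}\label{eq:holder}
\Big(\fint_I|F|\,ds\Big)^p\int_I|s|^{\theta-d}\,ds\le C(d,p,\theta)\int_I|F|^p|s|^{\theta-d}\,ds.
\end{equation}
This follows from H\"older's inequality and the bound
$$
\fint_I|s|^{\theta-d}\,ds\,\Big(\fint_I|s|^{-\frac{\theta-d}{p-1}}\,ds\Big)^{p-1}\le C.
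$$
To verify the latter, note that both exponents exceed $-1$, and that either $I\subset[-2|I|,2|I|]$ or $|s|$ varies on $I$ by a factor of at most $2$.

By \eqref{eq:holder}, $\int_0^1[g]\,ds\le C\|g\|_{p,\theta}$. Taking $g=D_1u$ and $g=D_{11}u$, we see that the trace $u\mapsto D_1u|_{x_1=0}$ is a bounded map from $W^{1,2}_{p,\theta}$ to $L_p(\Sigma)$. The boundary condition in \eqref{eq:main} means that $u$ lies in its kernel, which we call $\cN$. By $\cN_0$ we denote the set of $u\in\cN$ that are smooth up to the boundary and have bounded support.

The coefficients are real measurable functions on $\bR\times\bR^d_+$. For some $\delta\in(0,1]$ and $K>0$ they satisfy $|b_i|,|c|\le K$ and
\begin{equation}\label{eq:ell}
a_{ij}\xi_i\xi_j\ge\delta|\xi|^2\quad(\xi\in\bR^d),\qquad |a_{ij}|\le\delta^{-1}.
\end{equation}
The regularity condition is that of \cite{DKZ}.

\begin{assumption}[$\rho$]\label{ass}
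There is $R_0>0$ such that, for all $i,j$, all $r\in(0,R_0]$, and all $(t,x)\in\bR\times\bR^d_+$,
$$
\fint_{t-r^2}^t\fint_{B_r^+(x)}\Big|a_{ij}(\tau,y)-\fint_{B_r^+(x)}a_{ij}(\tau,z)\,\mu_d(dz)\Big|\,\mu_d(dy)\,d\tau\le\rho.
$$
\end{assumption}

Passing to the symmetric part of $a=(a_{ij})$ preserves the equation and these conditions. We therefore assume that $a$ is symmetric. The following is the main theorem of \cite{DKZ}.

\begin{theorem}\label{thm:main}
There are positive constants $\rho$ and $C_0$, depending only on $d,\delta,p,\theta$, and a constant $\lambda_0=\lambda_0(d,\delta,p,\theta,K,R_0)\ge0$, for which Assumption \ref{ass} $(\rho)$ implies the following.

(i) If $\lambda\ge\lambda_0$, $f\in\bL_{p,\theta}$, and $u\in W^{1,2}_{p,\theta}$ solves \eqref{eq:main}, then
\begin{multline}\label{eq:est}
\|u_t\|_{p,\theta}+\|M^{-1}D_1u\|_{p,\theta}+\|D^2u\|_{p,\theta}\\
+\sqrt\lambda\|Du\|_{p,\theta}+\lambda\|u\|_{p,\theta}\le C_0\|f\|_{p,\theta}.
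\end{multline}

(ii) If $\lambda>\lambda_0$ and $f\in\bL_{p,\theta}$, then \eqref{eq:main} has exactly one solution in $W^{1,2}_{p,\theta}$.

If $a_{ij}=a_{ij}(t)$ and $b_i=c=0$, both assertions hold with $\lambda_0=0$.
\end{theorem}

The elliptic theorem of \cite{DKZ} is a consequence.

\begin{corollary}\label{cor:ell}
Let the coefficients be independent of $t$. Then Theorem \ref{thm:main} remains true for functions of $x$ alone, with $u_t$ omitted and the norms taken in $L_p(\bR^d_+,\mu_d)$.
\end{corollary}

\section{Equations with coefficients depending only on $t$}\label{sec:simple}

Throughout this section $\lambda\ge0$ and
$$
\bar Pu=-u_t+\bar a_{ij}(t)D_{ij}u-\lambda u,
$$
where $\bar a$ is symmetric, measurable, and satisfies \eqref{eq:ell}. No weight is involved. We use the local norms
$$
|g|_q(s)=\|g(\cdot,s,\cdot)\|_{L_q(Q_2')}.
$$
We begin with the convexity inequality. It will be important that its constant does not depend on $q$.

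\begin{lemma}\label{lem:convex}
Let $q\in(1,\infty)$. Let $w$ be smooth for $x_1\in[0,1]$, $(t,x')\in\overline{Q_2'}$, and vanish near $\{t=-4\}$ and near $\{|x'|=2\}$. Then for $s\in[0,1]$,
$$
|w|_q(s)\le\delta^{-2}\Big(|w|_q(0)+s\,|w|_q(1)+s\int_0^1|\bar Pw|_q(\tau)\,d\tau\Big).
$$
\end{lemma}

\begin{proof}
Take $\varepsilon>0$ and $W=(w^2+\varepsilon^2)^{1/2}$. Since $W$ is a convex function of $w$,
$$
-W_t+\bar a_{ij}D_{ij}W\ge \frac wW(\bar Pw+\lambda w)\ge-|\bar Pw|,
$$
and hence
\begin{equation}\label{eq:Wq}
-(W^q)_t+\bar a_{ij}D_{ij}(W^q)\ge q(q-1)W^{q-2}\bar a_{ij}D_iWD_jW-qW^{q-1}|\bar Pw|.
\end{equation}
Define two functions of $x_1$ by
$$
\phi=\Big(\int_{Q_2'}\bar a_{11}W^q\,dx'dt\Big)^{1/q},\qquad
E=\int_{Q_2'}W^{q-2}\bar a_{ij}D_iWD_jW\,dx'dt.
$$
The function $\phi$ is smooth and positive, and $\delta|W|_q^q\le\phi^q\le\delta^{-1}|W|_q^q$.

Integrate \eqref{eq:Wq} over $Q_2'$. The first term gives a nonpositive contribution, because $W\ge\varepsilon$ with equality at $t=-4$. The terms on the left with $(i,j)\ne(1,1)$ give zero, because $W=\varepsilon$ near $|x'|=2$. With H\"older's inequality we obtain
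\begin{equation}\label{eq:phiq}
(\phi^q)''\ge q(q-1)E-q\delta^{-1}\phi^{q-1}|\bar Pw|_q.
\end{equation}
Tangential derivatives of $W^q$ also integrate to zero, so
$$
\phi^{q-1}\phi'=\int_{Q_2'}W^{q-1}\bar a_{11}D_1W\,dx'dt=\int_{Q_2'}W^{q-1}\bar a_{1j}D_jW\,dx'dt.
$$
Since $(\bar a_{1j}\xi_j)^2\le\bar a_{11}\,\bar a_{ij}\xi_i\xi_j$, the Cauchy--Schwarz inequality shows that $(\phi^{q-1}\phi')^2\le\phi^qE$. Consequently,
$$
(\phi^q)''=q\phi^{q-1}\phi''+q(q-1)\phi^{q-2}(\phi')^2\le q\phi^{q-1}\phi''+q(q-1)E.
$$
Comparing with \eqref{eq:phiq}, we find $\phi''\ge-\delta^{-1}|\bar Pw|_q$. We insert this in the identity
$$
\phi(s)=(1-s)\phi(0)+s\phi(1)-\int_0^1\big(\min\{s,\tau\}-s\tau\big)\phi''(\tau)\,d\tau,
$$
whose kernel lies between $0$ and $s$, and let $\varepsilon\to0$.
\end{proof}

We now apply the lemma to a difference quotient of $u$, so that $\bar Pu$ need not be differentiated. Measuring $\bar Pu$ with an exponent $q<p$ will allow us to freeze BMO$_x$ coefficients. For a fixed $k\in(1,\infty)$, put
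$$
J(g)=\Big(\int_0^2|g|_p^k(s)\,ds\Big)^{1/k}.
$$

\begin{lemma}\label{lem:local}
For each $\sigma\in(0,1/2]$ there are $q\in(1,p)$ and $C_\sigma$, depending only on $d,\delta,p,k,\sigma$, with the following property. If $u\in C^\infty(\overline{Q_2^+})$, $D_1u=0$ on $\{x_1=0\}$, and $V=|u_t|+|D^2u|$, then
$$
\sigma^{-1}\|D_1u(\cdot,\sigma,\cdot)\|_{L_p(Q_1')}\le CJ(V)+C_\sigma\int_0^2|\bar Pu|_q\,ds,
$$
where $C=C(d,\delta,p)$ is independent of $\sigma$.
\end{lemma}

\begin{proof}
Write $J=J(V)$ and $h=\sigma^{k/(k-1)}\le\sigma$. By H\"older's inequality,
\begin{equation}\label{eq:V}
\int_0^2|V|_p\,ds\le2J,\qquad\int_I|V|_p\,ds\le2\sigma J\quad\text{if } I\subset[0,2],\ |I|\le2h.
\end{equation}
Let $D^hg(t,x)=h^{-1}\big(g(t,x_1+h,x')-g(t,x)\big)$, and for $0\le x_1\le1$ set
$$
v=D^hu=\fint_0^hD_1u(t,x_1+\tau,x')\,d\tau.
$$
The boundary condition gives $|D_1u|_p(s)\le\int_0^s|V|_p\,d\tau$. Moreover, $Dv$ is an average of translates of $DD_1u$, and $v_t=D^hu_t$. Thus \eqref{eq:V} yields
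\begin{equation}\label{eq:v}
\begin{gathered}
|v|_p(0)\le2\sigma J,\qquad \sup_{[0,1]}|v|_p\le2J,\\
\int_0^1|Dv|_p\,ds\le2J,\qquad\int_0^1|v_t|_p\,ds\le4h^{-1}J.
\end{gathered}
\end{equation}

Fix a smooth $\eta(t,x')$ that equals $1$ on $Q_1'$ and vanishes near $\{t=-4\}$ and $\{|x'|=2\}$. Put $w=\eta v$. As $\bar P$ commutes with $D^h$,
$$
|\bar Pw|\le C\big(|D^h\bar Pu|+|v|+|Dv|\big).
$$
For $q\in(1,p)$ we have $|g|_q\le C(d)|g|_p$. Hence Lemma \ref{lem:convex} and \eqref{eq:v} give
\begin{equation}\label{eq:wq}
|w|_q(s)\le C\sigma J+C\sigma h^{-1}\int_0^2|\bar Pu|_q\,d\tau,\qquad0\le s\le2\sigma,
\end{equation}
with $C$ independent of $q$ and $\sigma$.

Next we return from $q$ to $p$. Let $\hat p=p(d+1)/d$ and define $\beta\in(0,1)$ by $1/p=(1-\beta)/q+\beta/\hat p$. Since $\beta\to0$ as $q\to p$, we can fix $q$ so that $\beta\le\sigma h^2$. H\"older's and Young's inequalities and the Sobolev embedding $W^1_p\subset L_{\hat p}$ on the $d$-dimensional domain $Q_2'$ imply
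\begin{equation}\label{eq:wp}
|w|_p\le|w|_q+\beta|w|_{\hat p}\le|w|_q+C\sigma h^2\big(|v|_p+|Dv|_p+|v_t|_p\big).
\end{equation}

Finally, let $s\in[\sigma,\sigma+h]$. Then $v(\cdot,s,\cdot)$ is an average of $D_1u(\cdot,\tau,\cdot)$ over values $\tau\in[\sigma,\sigma+2h]$. By \eqref{eq:V},
$$
\|D_1u(\cdot,\sigma,\cdot)\|_{L_p(Q_1')}\le|w|_p(s)+\int_\sigma^{\sigma+2h}|V|_p\,d\tau\le|w|_p(s)+2\sigma J.
$$
We average this over $s\in[\sigma,\sigma+h]$ and use \eqref{eq:wp} and \eqref{eq:wq}. By \eqref{eq:v}, the average of the last term in \eqref{eq:wp} is at most $C\sigma J$. The assertion follows with $C_\sigma=Ch^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We now allow the coefficients to depend on $x$, and write
$$
Pg=-g_t+a_{ij}D_{ij}g-\lambda g,\qquad \cU g=|g_t|+|D^2g|+\sqrt\lambda|Dg|+\lambda|g|.
$$
For $u\in\cN_0$ we set
$$
U=\cU u,\qquad\psi(s)=s^{-1}[D_1u](s).
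$$
Both $\|U\|_{p,\theta}$ and $\|\psi\|_{p,\theta}=\|M^{-1}D_1u\|_{p,\theta}$ are finite. Constants $C$ depend only on $d,\delta,p,\theta$, and a subscript $\sigma$ or $\varepsilon$ indicates an additional dependence. Until the proof of the theorem itself, we suppose that Assumption \ref{ass} $(\rho)$ holds with $R_0=1$.

Extend every $a_{ij}$ to $\bR^{d+1}$ as an even function of $x_1$. The first lemma removes the weight from the assumption.

\begin{lemma}\label{lem:coef}
For each cylinder $Q=Q_r(t_0,x)\subset\bR^{d+1}$ with $r\le1$ there is a symmetric measurable $\bar a(t)$ satisfying \eqref{eq:ell} such that
$$
\fint_Q|a(t,y)-\bar a(t)|\,dy\,dt\le C\rho^{1/p}.
$$
\end{lemma}

\begin{proof}
By symmetry we may suppose $x_1\ge0$. The inequality in Assumption \ref{ass} extends to $x_1=0$ by continuity. Let $\bar a(t)$ be the $\mu_d$-average of $a(t,\cdot)$ over $B_r^+(x)$. By \eqref{eq:holder}, Jensen's inequality in $(t,y')$, and the boundedness of $a$,
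$$
\Big(\fint_{Q^+}|a-\bar a|\,dy\,dt\Big)^p\le C\fint_{Q^+}|a-\bar a|^p\,\mu_d(dy)\,dt\le C\rho.
$$
The reflection of $Q\cap\{y_1<0\}$ is contained in $Q^+$, so the average over $Q$ is at most twice that over $Q^+$.
\end{proof}

Here is the first inequality in \eqref{eq:scheme}.

\begin{lemma}\label{lem:normal}
For every $\varepsilon>0$ there are positive $\rho_\varepsilon$, $\lambda_\varepsilon$, and $C_\varepsilon$, depending only on $d,\delta,p,\theta,\varepsilon$, such that for $\rho\le\rho_\varepsilon$, $\lambda\ge\lambda_\varepsilon$, and $u\in\cN_0$,
$$
\|M^{-1}D_1u\|_{p,\theta}\le\varepsilon\|U\|_{p,\theta}+C_\varepsilon\|Pu\|_{p,\theta}.
$$
\end{lemma}

\begin{proof}
Since $\alpha<1$, we can fix $k=k(d,p,\theta)\in(1,p]$ with $k\alpha<1$. Let $\sigma\in(0,1/2]$, take $q$ from Lemma \ref{lem:local}, and define $n$ by $1/n=\min\{1/q-1/p,\,1-1/k\}$.

Let $0<r\le1/2$ and $Z=(t_0,x_0')\in\overline\Sigma$. For a function $g$, write
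$$
g^Z(t,x)=g(t_0+r^2t,\,rx_1,\,x_0'+rx').
$$
Lemma \ref{lem:coef}, applied to $Q_{2r}(t_0,0,x_0')$ and rescaled, provides $\bar a(t)$ with $\|a^Z-\bar a\|_{L_1(Q_2^+)}\le C\rho^{1/p}$. Since $a^Z-\bar a$ is bounded, its norm in $L_n(Q_2^+)$ is at most $C\rho^{1/(np)}$. Let $\bar P$ be the operator of Section \ref{sec:simple} with this $\bar a$ and with $r^2\lambda$ in place of $\lambda$. Then $\tilde u=r^{-2}u^Z$ satisfies
$$
|\tilde u_t|+|D^2\tilde u|\le U^Z,\qquad|\bar P\tilde u|\le|(Pu)^Z|+|a^Z-\bar a|\,U^Z.
$$
H\"older's inequality, first in $(t,x')$ and then in $x_1$, gives
$$
\int_0^2|\bar P\tilde u|_q\,ds\le CJ\big((Pu)^Z\big)+C\rho^{1/(np)}J(U^Z).
$$
Assume that $\rho$ is so small that $C_\sigma\rho^{1/(np)}\le1$, with $C_\sigma$ from Lemma \ref{lem:local}. Applying that lemma to $\tilde u$ and returning to the original variables, we get
\begin{multline*}
\frac1{\sigma r}\|D_1u(\cdot,\sigma r,\cdot)\|_{L_p(Q_r'(Z))}
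\le C\Big(\int_0^2\|U(\cdot,\tau r,\cdot)\|^k_{L_p(Q_{2r}'(Z))}\,d\tau\Big)^{1/k}\\
+C_\sigma\Big(\int_0^2\|Pu(\cdot,\tau r,\cdot)\|^k_{L_p(Q_{2r}'(Z))}\,d\tau\Big)^{1/k}.
\end{multline*}
Choose points $Z_m\in\overline\Sigma$ such that the $Q_r'(Z_m)$ cover $\Sigma$ and the sets $Q_{2r}'(Z_m)\subset\Sigma$ overlap at most $C(d)$ times. Taking the $\ell_p$ norm in $m$ and using Minkowski's inequality in $\ell_{p/k}$, we obtain, for $r\le1/2$,
$$
\psi(\sigma r)\le C\Big(\int_0^2[U]^k(\tau r)\,d\tau\Big)^{1/k}+C_\sigma\Big(\int_0^2[Pu]^k(\tau r)\,d\tau\Big)^{1/k}.
$$
For $r>1/2$, the definition of $U$ gives
$$
\psi(\sigma r)\le2\sigma^{-1}\lambda^{-1/2}[U](\sigma r).
$$
We take the norm $\|\cdot\|_{p,\theta}$ in $r$, use \eqref{eq:dil} and \eqref{eq:hardy}, and multiply by $\sigma^\alpha$. The result is
$$
\|\psi\|_{p,\theta}\le\big(C\sigma^\alpha+2\sigma^{-1}\lambda^{-1/2}\big)\|U\|_{p,\theta}+C_\sigma\|Pu\|_{p,\theta}.
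$$
Since $\alpha>0$, we can choose $\sigma$ with $C\sigma^\alpha\le\varepsilon/2$. This determines $\rho_\varepsilon$ and $C_\varepsilon$, and we take $\lambda_\varepsilon=16(\sigma\varepsilon)^{-2}$.
\end{proof}

For the second inequality in \eqref{eq:scheme} we recall the whole space estimate.

\begin{theorem}[Krylov]\label{thm:whole}
There are positive constants $\rho_*$, $\lambda_*$, and $C$, depending only on $d,\delta,p$, with the following property. Suppose that $a$ satisfies \eqref{eq:ell} on $\bR^{d+1}$, and that for each $Q=Q_r(t_0,x)$ with $r\le1$ there is a measurable $\bar a(t)$ with $\fint_Q|a-\bar a|\,dy\,dt\le\rho_*$. Then for $\lambda\ge\lambda_*$ and $w\in W^{1,2}_p((-\infty,T)\times\bR^d)$,
$$
\|\cU w\|_{L_p((-\infty,T)\times\bR^d)}\le C\|Pw\|_{L_p((-\infty,T)\times\bR^d)}.
$$
\end{theorem}

This result is from \cite{Kry07}; see also \cite[Chapter 6]{Kry08}. In the form stated here it is \cite[Theorem 2]{DK11} for a single second order equation, with $R_0=1$ and no lower order terms. The hypothesis there is written in terms of mean oscillations over Euclidean balls, and under our hypothesis these are at most $C(d)\rho_*$.

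\begin{lemma}\label{lem:full}
There are positive $\rho'$ and $C_1$, depending only on $d,\delta,p,\theta$, such that for $\rho\le\rho'$, $\lambda\ge\lambda_*$, and $u\in\cN_0$,
$$
\|U\|_{p,\theta}\le C_1\big(\|Pu\|_{p,\theta}+\|M^{-1}D_1u\|_{p,\theta}\big).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:coef} we can choose $\rho'$ so that Theorem \ref{thm:whole} applies. Fix $\zeta\in C_0^\infty((1,4))$ with $\zeta=1$ on $[2,3]$. For $\kappa\ge4$ and $r>0$, set
$$
\hat u(t,x)=u(t,\kappa r,x'),\qquad z=u-\hat u,\qquad w=\zeta(x_1/r)\,z,
$$
and extend $w$ by zero to $x_1\le0$. Since $\hat u$ does not depend on $x_1$,
\begin{equation}\label{eq:hat}
\cU\hat u(t,x)\le U(t,\kappa r,x'),\qquad|P\hat u(t,x)|\le CU(t,\kappa r,x').
\end{equation}
Also, $Pw$ vanishes outside $\{r<x_1<4r\}$, and
$$
|Pw|\le C\big(|Pu|+|P\hat u|+r^{-1}|Dz|+r^{-2}|z|\big).
$$

Let $s\in(r,4r)$. We have $D_1z=D_1u$, and $z=0$ at $x_1=\kappa r$. Therefore
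$$
r^{-1}[D_1z](s)\le4\psi(s),\qquad
r^{-2}[z](s)\le r^{-2}\int_r^{\kappa r}[D_1u]\,d\tau\le\kappa\int_1^\kappa\psi(\tau r)\,d\tau.
$$
The usual interpolation inequality in $\bR^{d-1}$ gives
\begin{align*}
r^{-1}[D_{x'}z](s)&\le\kappa^{-1}[D_{x'}^2z](s)+C\kappa r^{-2}[z](s)\\
&\le\kappa^{-1}[U](s)+[U](\kappa r)+C\kappa r^{-2}[z](s).
\end{align*}
Altogether, with $C$ independent of $\kappa$ and $r$,
\begin{equation}\label{eq:Pw}
[Pw](s)\le C\Big([Pu](s)+\kappa^{-1}[U](s)+[U](\kappa r)+\psi(s)+\kappa^2\int_1^\kappa\psi(\tau r)\,d\tau\Big).
\end{equation}

On $\{2r<x_1<3r\}$ we have $u=w+\hat u$. By \eqref{eq:hat} and Theorem \ref{thm:whole},
$$
\Big(\int_2^3[U]^p(\tau r)\,d\tau\Big)^{1/p}\le[U](\kappa r)+C\Big(\int_1^4[Pw]^p(\tau r)\,d\tau\Big)^{1/p}.
$$
We substitute \eqref{eq:Pw} and take the norm $\|\cdot\|_{p,\theta}$ in $r$. Using \eqref{eq:dil} and \eqref{eq:hardy}, the latter as an equality on the left-hand side, we arrive at
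$$
\|U\|_{p,\theta}\le C\|Pu\|_{p,\theta}+C(\kappa^{-1}+\kappa^{-\alpha})\|U\|_{p,\theta}+C\kappa^3\|\psi\|_{p,\theta}.
$$
It remains to fix $\kappa$ so that $C(\kappa^{-1}+\kappa^{-\alpha})\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Step 1: Suppose that $R_0=1$ and $u\in\cN_0$. Take $\varepsilon=1/(2C_1)$, $\rho=\min\{\rho',\rho_\varepsilon\}$, and $\Lambda=\max\{\lambda_*,\lambda_\varepsilon\}$. Lemmas \ref{lem:normal} and \ref{lem:full} together give
\begin{equation}\label{eq:apriori}
\|\cU u\|_{p,\theta}+\|M^{-1}D_1u\|_{p,\theta}\le C\|Pu\|_{p,\theta}
\end{equation}
for $\lambda\ge\Lambda$. None of the constants depends on $T$.

Step 2: We extend \eqref{eq:apriori} to $u\in\cN$. By Fatou's lemma, it suffices to show that $\cN_0$ is dense in $\cN$. Since $D_1u$ has zero trace, the even extension of $u$ and its weak derivatives $u_t$, $Du$, $D^2u$ belong to $L_p(|x_1|^{\theta-d}\,dx\,dt)$. Multiply the extension by cutoff functions that are even in $x_1$. Then mollify with a kernel that is even in $x_1$ and supported in $\{t>0\}$. This produces elements of $\cN_0$.

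The mollifications converge for continuous compactly supported functions, so we only need their uniform boundedness in the weighted space. If $g_\epsilon$ is the mollification of $g$ at scale $\epsilon$, $I$ is an interval of length $\epsilon$, and $3I$ is its concentric triple, then $[g_\epsilon]\le C\fint_{3I}[g]\,ds$ on $I$. Applying \eqref{eq:holder} on $3I$ and summing over a partition of $\bR$ into such intervals gives the required bound.

Step 3: For general $R_0$, we apply \eqref{eq:apriori} to $u(R_0^2t,R_0x)$, with the rescaled coefficients and with $R_0^2\lambda$ in place of $\lambda$. All terms scale alike, so \eqref{eq:apriori} holds with the same $C$ for $\lambda\ge\Lambda R_0^{-2}$. If $u$ solves \eqref{eq:main}, then
$$
|Pu|\le|f|+K\big(\sqrt d\,\lambda^{-1/2}+\lambda^{-1}\big)\,\cU u.
$$
The last term can be absorbed once $\lambda\ge\lambda_0(d,\delta,p,\theta,K,R_0)$, and (i) follows.

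If $a=a(t)$ and $b_i=c=0$, then $R_0$ can be taken arbitrarily large. Hence \eqref{eq:apriori} holds for all $\lambda>0$ and $u\in\cN$. Letting $\lambda\to0$ with $u$ fixed, we obtain it for $\lambda=0$ as well.

Step 4: Let $\lambda>\lambda_0$. Uniqueness follows from (i). For $\tau\in[0,1]$, the coefficients $\tau a_{ij}+(1-\tau)\delta_{ij}$, $\tau b_i$, $\tau c$ satisfy the same hypotheses as $a_{ij}$, $b_i$, $c$. By (i) and the method of continuity, it is enough to prove that $-\partial_t+\Delta-\lambda$ maps $\cN$ onto $\bL_{p,\theta}$. Its range is closed by (i).

Let $f\in C_0^\infty((-\infty,T)\times\bR^d_+)$, extended to $\bR^{d+1}$ evenly in $x_1$ and by zero for $t\ge T$. Dividing its Fourier transform by $-(i\omega+|\xi|^2+\lambda)$, where $(\omega,\xi)$ is dual to $(t,x)$, we obtain a Schwartz function $u$ with $-u_t+\Delta u-\lambda u=f$. It is even in $x_1$, so its restriction belongs to $\cN$. The range is therefore dense, and (ii) is proved.
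\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ell}]
As in \cite{Kry07}, apply \eqref{eq:est} with $T=\infty$ to $\chi(t/m)u(x)$, where $\chi\in C_0^\infty(\bR)$ and $\|\chi\|_{L_p(\bR)}=1$. The right-hand side of the equation is $\chi(t/m)f-m^{-1}\chi'(t/m)u$. Dividing by $m^{1/p}$ and letting $m\to\infty$ gives the estimate. Solvability follows as in Step 4, with $\Delta-\lambda$ in place of $-\partial_t+\Delta-\lambda$.
\end{proof}

\end{document}
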